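\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bd}{\bar\partial}
\newcommand{\bz}{\bar\zeta}
\newcommand{\dd}{\mathfrak d}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ord}{ord}

\title{Congruences of null strings and the non-solvability of the twisting Einstein equations by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
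\maketitle

\noindent\textbf{Abstract.}
We study families of 4-dimensional Einstein metrics which are given in closed form or are obtained by successive integration of ordinary differential equations. The essential arbitrary functions in such a family have at most two arguments. If there are two, they label a congruence of null strings. In Lorentzian signature, for any cosmological constant, functions of two variables can occur only in Kundt spaces and in Robinson--Trautman spaces of the types [III] and [N]. They never occur in twisting algebraically special spaces. In particular, the general twisting type [N] vacuum metric cannot be obtained by quadratures.

\section{Introduction}

The theory of hyperheavenly spaces \cite{PR} uses congruences of null strings, i.e., foliations by totally null surfaces, to integrate the Einstein equations. Sometimes the integration can be completed. Chudecki \cite{Ch1,Ch2} found all algebraically degenerate para-K\"ahler Einstein (pKE) metrics in closed form. The most general one contains four arbitrary functions of two variables, in agreement with the count in \cite{BMN}. Its null strings intersect in a \textsl{twisting} congruence of null geodesics.

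It is natural to ask how far this success extends. The next target named in \cite{Ch2} was the algebraically general pKE metric, of which one example has since been found \cite{CD}. A much older target is the twisting Lorentzian problem. Its field equations have been known since the 1960s \cite[Ch.~29]{ES}. Nevertheless, the only explicit twisting type [N] vacuum metric is that of Hauser \cite{Hauser}; for $\Lambda\neq0$ see \cite{Nur,ZF}. The equations have been reduced and prolonged in many ways \cite{FP,NP,HLN}. We know of no earlier proof that they cannot be integrated.

We give such a proof here. We consider \textsl{solvable families} of metrics. These are built in finitely many steps from arbitrary functions, implicit equations, quadratures and general solutions of ordinary differential equations (ODEs). The ODEs may be nonlinear and are regarded as solved, however difficult they are.

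Results of this kind go back to Hilbert \cite{Hilbert} and Cartan \cite{Cartan}, who treated underdetermined ODEs. Testing explicit integrability on the linearized equations is the idea of the methods of Laplace and Darboux; see \cite{Krug,Tsarev,CS} for modern versions. We measure the size of a family by Kolchin's differential type \cite{Kolchin}. Section \ref{s2} adapts these ideas to our setting. The new ingredient is the obstruction caused by the twist.

The plan is the following. Section \ref{s3} shows that a function of two variables requires null strings, and that functions of three variables cannot occur (Theorem \ref{thmA}). Section \ref{s4} brings the twisting equations to a normal form. Section \ref{s5} contains the main result, Theorem \ref{main}. Its proof shows that a function of two variables would produce a wave whose amplitude obeys an ODE of order $2$, $3$ or $4$ along the null strings. The twist forces the amplitude to have a zero of the same order, so the amplitude vanishes.

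Everything below is local and holomorphic. Real analytic metrics are replaced by their complexifications.

\section{Solvable families}\label{s2}

\subsection{Definitions}

We work with germs at $x_0\in\mathbb C^4$ and adjoin functions $y$ in finitely many steps. At each step a \textsl{known quantity} is a holomorphic function of $x$ and of finitely many derivatives of the functions adjoined earlier. Two kinds of steps are allowed.
\begin{enumerate}
\item[(a)] \textsl{Integration of ODEs.} We adjoin the general solution $y=(y^1,\dots,y^m)$ of a system
\begin{equation}\label{ode}
X_a y=Y_a,\qquad a=1,\dots,4-d .
\end{equation}
The independent vector fields $X_a$ and the functions $Y_a$ depend holomorphically on $y$ and on known quantities. The fields $X_a+Y_a\cdot\partial_y$ must be in involution for every choice of the earlier functions. Thus $y$ has arbitrary initial values on a $d$-dimensional transversal.
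\item[(b)] \textsl{Closed form.} We adjoin arbitrary functions $f_1(q_1),\dots,f_s(q_s)$, finitely many of their derivatives, and their arguments. Each $q_i$ is a list of $d_i$ functions of $x$ with independent differentials. The $q_i$ are determined, through the implicit function theorem, by equations involving known quantities and the quantities being adjoined.
\end{enumerate}

\begin{definition}
A \textsl{solvable family} is a family of metrics whose components are known quantities after finitely many steps (a) and (b).
\end{definition}

Fix one choice of all the functions, and let $g$ be the corresponding metric. All other choices are taken close to this one. A \textsl{variation} $\delta y$ is the derivative at this choice of a holomorphic one-parameter family of choices. We write $h=\delta g$.

Let $\KK$ be the field of meromorphic functions on a small polydisc around $x_0$. Let $\DD$ be the ring of linear differential operators with coefficients in $\KK$. A scalar linear differential expression $C(h)$ is \textsl{gauge invariant} if $C(\mathcal L_Xg)=0$ for all vector fields $X$. We identify expressions which agree on all variations. Then:
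\begin{itemize}
\item $\VV$ is the left $\DD$-module of all linear differential expressions in $\delta y$;
\item $\II\subset\VV$ is the submodule of the gauge invariant expressions $C(h)$;
\item $\II^{(j)}\subset\II$ is the subspace of those with $C$ of order $\le j$.
\end{itemize}
The number $\dim_\KK\II^{(j)}$ counts the free parameters in the $j$-jet of $h$ at a generic point, modulo changes of coordinates. For large $j$ it is a polynomial in $j$.

\begin{definition}
The \textsl{functional dimension} of the family at $g$ is the degree of this polynomial (zero if $\II=0$).
\end{definition}

An essential arbitrary function of $d$ variables contributes about $j^d/d!$ parameters. Thus the functional dimension is the largest number of arguments of a function which cannot be gauged away. Adjoining further functions without changing the metrics does not change $\II$.

\subsection{The linearization of a solvable family}

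We use the following standard facts \cite{Bjork}. The ring $\DD$ is a Noetherian domain, hence an Ore domain. A finitely generated $\DD$-module $M$ has a characteristic variety $\Char M$. This is the support of the graded $\KK[\xi]$-module of any good filtration of $M$. Its dimension, written $\dim M$, is the degree of the Hilbert polynomial of the filtration. For $M_1\subset M$ one has $\Char M=\Char M_1\cup\Char(M/M_1)$. In particular, the functional dimension equals $\dim\II$.

Let $\FF$ be a foliation with first integrals $q=(q^1,\dots,q^d)$ and conormal space $\FF^\perp$. Denote by $\Ss(\FF)$ the $\DD$-module of the operators
\begin{equation}\label{wave}
f\longmapsto\sum_{|\alpha|\le n}a_\alpha(x)\,(\partial^\alpha f)(q(x)),\qquad a_\alpha\in\KK .
\end{equation}
For $d=1$ these are the finite progressing waves studied in \cite{KN}. The graded module of $\Ss(\FF)$ is the ring of polynomials on $\FF^\perp$. Hence every nonzero submodule of $\Ss(\FF)^m$ has characteristic variety $\FF^\perp$.

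\begin{lemma}\label{filt}
There are foliations $\FF_i$ and submodules $0=\VV_0\subset\dots\subset\VV_s=\VV$ such that $\VV_i/\VV_{i-1}\cong\Ss(\FF_i)^{m_i}$. For a submodule $\RR\subset\VV$ put $\RR_i:=\RR\cap\VV_i$. Then $\Char\RR$ is the union of those $\FF_i^\perp$ for which $\RR_i\ne\RR_{i-1}$.
\end{lemma}
\begin{proof}
In a step (a) let $\FF_i$ be tangent to the $X_a$, and let $\VV_i$ be generated by $\VV_{i-1}$ and $\delta y$. Linearization of (\ref{ode}) gives $X_a\delta y\equiv A_a\delta y$ modulo $\VV_{i-1}$. The homogeneous system has solutions with arbitrary initial values, so it has a fundamental matrix $T$. Put $\eta=T^{-1}\delta y$. Then $X_a\eta\in\VV_{i-1}$, so $\Ss(\FF_i)^m$ maps onto $\VV_i/\VV_{i-1}$. On the variations which fix the earlier functions, $\VV_{i-1}$ vanishes while $\eta$ is an arbitrary function of $q$. Hence the map is injective.

In a step (b) put $\eta_i:=\delta(f_i(q_i))-df_i\cdot\delta q_i=(\delta f_i)(q_i)$. By the implicit function theorem, all the new variations are linear in derivatives of the $\eta_i$ and of the earlier variations. We add the $\eta_i$ one at a time and argue as before.

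Finally, $\RR_i/\RR_{i-1}$ embeds in $\Ss(\FF_i)^{m_i}$, which gives the last statement.
\end{proof}

The next lemma removes the integrations. It extracts from a solvable family a linear wave of the finite form (\ref{wave}).

\begin{lemma}\label{red}
Let $\RR\subset\VV$ be a submodule with $\dim\RR=2$. Then there is a foliation $\FF$ of codimension $2$ with $\FF^\perp\subset\Char\RR$ and, on a smaller polydisc, a nonzero $\DD$-linear map $\Phi:\RR\to\Ss(\FF)$.
\end{lemma}
\begin{proof}
Passing to a smaller polydisc, which need not contain $x_0$, means extending the field $\KK$. We do this freely.

Let $j$ be the last index such that $\RR_j\ne\RR_{j-1}$ and $\FF_j$ has codimension $2$. Put $\FF=\FF_j$ and $\Ss=\Ss(\FF)$. A suitable component of $\RR_j\to\Ss^{m_j}$ is a nonzero map $\Phi$ on $\RR_j$. We extend it by induction.

Suppose that $\Phi\neq0$ is defined on $\RR_{i-1}$, where $i>j$ and $\RR_i\neq\RR_{i-1}$. Then $\FF_i$ has codimension $\le1$. The elements of $\RR_i/\RR_{i-1}\subset\Ss(\FF_i)^{m_i}$ of order below a large bound generate this module. They form a finite-dimensional space, stable under the vector fields $X$ tangent to $\FF_i$. Lift a basis of it to a column $c$. Then $Xc=A_Xc+e_X$, where $e_X$ has entries in $\RR_{i-1}$. Independence of the basis implies that $X-A_X$ is flat along $\FF_i$. After a change of basis $A_X=0$, and $e$ is a closed 1-form along $\FF_i$.

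We now solve $Xv=\Phi(e_X)$ with the entries of $v$ in $\Ss$. Choose coordinates $(q^1,q^2,p^1,p^2)$, away from all poles, in which $\FF$ is $q=\mathrm{const}$ and $\FF_i$ is one of the following: the foliation with a single leaf, $p^2=\mathrm{const}$, or $q^1=\mathrm{const}$. Write the elements of $\Ss$ as $\sum\partial_q^\alpha\circ b_\alpha$ and identify them with the polynomials $\sum\xi^\alpha b_\alpha$. Then $\partial/\partial q^a$ is multiplication by $\xi_a$, and $\partial/\partial p^a$ acts on the coefficients.

Integration in the coordinates $p$ which vary along $\FF_i$ removes the $dp$ components of $\Phi(e)$. The remainder does not depend on these coordinates. In the first two cases it is $s_1dq^1+s_2dq^2$ with $\xi_1s_2=\xi_2s_1$. Thus $s_a=\xi_av$, as required. In the third case it is $s_2\,dq^2$, where the entries of $s_2$ are operators in the variables $q$ alone. By the Ore property there are such operators $R\ne0$ and $v$ with $s_2\circ R=\partial_{q^2}\circ v$. We replace $\Phi$ by $\Phi(\cdot)\circ R$, which is again $\DD$-linear and nonzero.

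Thus $\Phi$ extends to the module generated by $\RR_{i-1}$ and $c$ subject only to $Xc=e_X$. The kernel of the natural map from this module onto $\RR_i$ embeds in a power of $\Ss(\FF_i)$, so it has dimension $\le1$. Nonzero submodules of $\Ss$ have dimension $2$. Hence $\Phi$ vanishes on this kernel and descends to $\RR_i$.
\end{proof}

\section{Arbitrary functions and null strings}\label{s3}

\begin{theorem}\label{thmA}
A solvable family of 4-dimensional Einstein metrics with a given $\Lambda$ has functional dimension at most $2$. If it equals $2$ at $g$, then one of the foliations $\FF_i$ is a congruence of null strings of $g$. In particular, the self-dual or the anti-self-dual Weyl spinor of $g$ is algebraically degenerate.
\end{theorem}
\begin{proof}
Up to a constant factor, the linearized Einstein operator is $h\mapsto\Delta h+\mathcal L_{\beta(h)}g$. Here $\beta$ is an operator of first order and $\Delta$ has the scalar principal symbol $g^{-1}(\xi,\xi)$. The Einstein operator annihilates Lie derivatives of $g$. Hence $\Delta$ maps Lie derivatives of $g$ to Lie derivatives of $g$.

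Let $C$ be gauge invariant of order $\le j$. Then $C\circ\Delta$ is gauge invariant, and it vanishes on all variations. Let $\Box$ be the scalar wave operator. The expression $\Box\circ C-C\circ\Delta$ is gauge invariant of order $\le j+1$. Therefore $\Box\,\II^{(j)}\subset\II^{(j+1)}$, and $\Char\II$ lies in the cone $g^{-1}(\xi,\xi)=0$.

By Lemma \ref{filt}, $\Char\II$ is a union of linear spaces $\FF_i^\perp$. They are totally null, so their dimension is at most $2$. If it is $2$, the leaves of $\FF_i$ are null strings. The last statement is the complex Goldberg--Sachs theorem \cite{PH}.
\end{proof}

\begin{corollary}\label{corpke}
No solvable family has the generality of the algebraically general pKE metrics, which depend on functions of three variables \cite{BMN}.
\end{corollary}

\section{Expanding algebraically special spaces}\label{s4}

\subsection{The field equations}

Let $k$ be a multiple principal null direction of a Lorentzian Einstein metric, with complex expansion $\rho\ne0$. We recall the known reduction of the field equations. For $\Lambda=0$, and for vanishing twist, see \cite[Chs.~27--29]{ES}. For twisting spaces with $\Lambda\ne0$ see \cite{NP,HLN,ZF}; the function $p$ of \cite{HLN,ZF} corresponds to $\Sigma/P$ below.

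There are coordinates $(u,\zeta,\bz,r)$ such that $k=\partial_r$, $\rho=-1/(r+i\Sigma)$ and
\begin{equation}\label{metric}
ds^2=2(r^2+\Sigma^2)P^{-2}d\zeta d\bz-2\omega\,(dr+Wd\zeta+\bar Wd\bz+H\omega),\qquad \omega=du+Ld\zeta+\bar Ld\bz .
\end{equation}
The functions $P$, $L$ and $\Psi=m+iM$ do not depend on $r$. The functions $W$ and $H$ are explicit expressions in $r$ and in $P,L,\Psi$, their conjugates and their derivatives. Put
\[
\partial=\partial_\zeta-L\partial_u,\qquad\bd=\partial_{\bz}-\bar L\partial_u,\qquad 2i\Sigma=P^2(\bd L-\partial\bar L).
\]
The congruence is twisting exactly when $\Sigma\neq0$.

Under $u\to\varphi(u,\zeta,\bz)$, $r\to r/\varphi_u$, the operators $\partial,\bd$ on functions of $(u,\zeta,\bz)$ are invariant and $L\to-\partial\varphi$. A quantity has \textsl{weight} $s$ if it is divided by $\varphi_u^s$. The functions $P$ and $\Sigma$ have weight $1$, and $\Psi$ has weight $3$. On quantities of weight $s$ let $D=\partial-sL_u$ and $\bar D=\bd-s\bar L_u$. Define
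\begin{equation}\label{IEF}
I=P^{-1}\bar D^2P,\quad E=\partial I-2\Lambda P^{-2}\Sigma\bar D\Sigma,\quad F=I_u+\tfrac{i\Lambda}{3}P^{-2}\bar D(P^2\bar D\Sigma).
\end{equation}
These have weights $0$, $0$ and $1$. The Einstein equations are equivalent to
\begin{subequations}\label{field}
\begin{align}
D\Psi&=0,\label{f1}\\
P(P^{-3}\Psi)_u&=D(P^2E),\label{f2}\\
M&=\Sigma K+\tfrac12P^2(D\bar D+\bar DD)\Sigma-\tfrac43\Lambda\Sigma^3,\label{f3}
\end{align}
\end{subequations}
and their conjugates, where $K=P^2\big(\partial(P^{-1}\bar DP)+\bd(P^{-1}DP)\big)$. The difference of (\ref{f2}) and its conjugate is equivalent to the $u$-derivative of $P^{-3}$ times (\ref{f3}).

The Weyl spinor has $\Psi_2=\Psi\rho^3$. If $\Psi\equiv0$, then $\Psi_3$ is a nonzero multiple of $E$. If also $E\equiv0$, then $\Psi_4$ is a nonzero multiple of $F$.

The reduction uses only $\rho\bar\rho\ne0$ and not reality. It holds for holomorphic metrics if barred quantities are treated as independent. The fields $(\partial_r,\partial)$ and $(\partial_r,\bd)$ then span two congruences of null strings of opposite duality.

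\subsection{A Bianchi identity}

If $u$ is chosen with $\partial u=0$, then $L=0$. In such a gauge we abbreviate
\begin{equation}\label{abbr}
N:=\bar L,\quad X':=P^2\partial X,\quad B:=(\ln P)_u,\quad\Gamma:=\bd\ln P,\quad Z:=B+\tfrac\Lambda6N' .
\end{equation}
The commutation rules are
\begin{equation}\label{comm}
(X')_u=(X_u)'+2BX',\qquad\bd(X')=(\bd X)'+2\Gamma X'+N'X_u .
\end{equation}
One has $2i\Sigma=-N'$ and $\bar I=P_{\zeta\zeta}/P$. Hence $P^4\bar I_u=B''$ and $P^4\bd\bar I=\Gamma''+2N'B'+N''B$. The conjugates of (\ref{IEF}), and Eq.~(\ref{f3}), become
\begin{gather}
\bar E=\bd\bar I+\tfrac\Lambda2P^{-4}N'N'',\qquad\bar F=P^{-4}Z'',\label{EF}\\
\bar\Psi-\Psi=(\bd N)''+2\Gamma N''+4\Gamma'N'+2BN'^2+\tfrac\Lambda3N'^3 .\label{Meq}
\end{gather}

\begin{lemma}
Eqs.~(\ref{field}) imply the following identity and its conjugate:
\begin{equation}\label{bianchi}
\bar D\bar F=\bar E_u+\tfrac{2i\Lambda}{3}\Sigma\bar E+\tfrac\Lambda6P^{-2}D\bar\Psi .
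\end{equation}
\end{lemma}
\begin{proof}
All terms have weight $1$, so we may take $L=0$. By (\ref{comm}) and (\ref{Meq}),
\[
\bd(N'')=\bar\Psi-\Psi+(2\Gamma+N_u)N''+2N'(N_u-\Gamma)'-\tfrac\Lambda3N'^3 .
\]
Apply (\ref{comm}) once more and use $\Psi'=0$. Eliminate $\Gamma''$ by means of
\[
\Gamma''=P^4\bar E-\tfrac\Lambda2N'N''-2N'B'-N''B .
\]
The explicit terms with $\Lambda$ cancel, and
\begin{multline*}
(\bd-4\Gamma-N_u)N'''=\bar\Psi'-2P^4N'\bar E\\
+3\big(N''(N_u)'+N'(N_u)''+2B'N'^2+2BN'N''\big).
\end{multline*}
The last bracket equals $P^4(P^{-4}N'N'')_u$. On the other hand,
\[
\bar D(\bar I_u)=(\bd\bar I)_u=\bar E_u-\tfrac\Lambda2(P^{-4}N'N'')_u .
\]
Since $\bar F=\bar I_u+\frac\Lambda6P^{-4}N'''$, these formulas give (\ref{bianchi}).
\end{proof}

\subsection{Normalized coordinates}\label{norm}

Define a coordinate $\tau$ by $\partial_r\tau=\partial\tau=0$ and
\begin{equation}\label{tau}
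\tau_u=\Psi^{1/3}\ \text{ (types [II], [D])},\qquad\tau_u=(P^2E)^{1/2}\ \text{ ([III])},\qquad\tau_u=F\ \text{ ([N])}.
\end{equation}
The integrability condition is $D\tau_u=0$. It follows from (\ref{f1}), (\ref{f2}) and the conjugate of (\ref{bianchi}), respectively. Define $w$ by the conjugate equations. From now on [II] includes [D].

The symbols $P$, $F$, $\bar F$ and the abbreviations (\ref{abbr}) will refer to the gauge $u=\tau$. In this gauge
\[
N=w_{\bz}/w_\tau,\qquad\Psi=\varepsilon,\qquad\bar\Psi=\varepsilon w_\tau^3,
\]
where $\varepsilon=1$ for the type [II] and $\varepsilon=0$ otherwise. Thus the metric is determined by the two functions $P$ and $w$ of $(\tau,\zeta,\bz)$.

In the gauge $u=w$ one has $\bar L=0$. The functions $P$, $\bar F$ and $L$ of that gauge will be denoted by
\[
Q:=P/w_\tau,\qquad G:=\bar F/w_\tau,\qquad L:=-\partial w .
\]
Put also $\dd:=Q^2\bd$ and $e:=P^2E$. Then $I=Q^{-1}\bd^2Q$, and the twist is nonzero exactly when $\dd L\ne0$. By (\ref{f2}) and (\ref{tau}),
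\begin{subequations}\label{types}
\begin{align}
[\mathrm{II}]:&\quad e'=-3B,\qquad\dd(Q^2\bar E)=-3(\ln Q)_w,\label{tII}\\
[\mathrm{III}]:&\quad e=1,\qquad Q^2\bar E=1,\label{tIII}\\
[\mathrm{N}]:&\quad e=0,\qquad\bar E=0,\qquad\bar F=w_\tau .\label{tN}
\end{align}
\end{subequations}
The identity (\ref{bianchi}) and its conjugate read
\begin{subequations}
\begin{align}
\dd G&=Q^2\bar E_w+\tfrac\Lambda3Q^2\bar E\,\dd L-\tfrac{\varepsilon\Lambda}{2}L_w,\label{b1}\\
F'&=e_\tau-2Be+\tfrac\Lambda3N'e-\tfrac{\varepsilon\Lambda}{2}N_\tau .\label{b2}
\end{align}
\end{subequations}

\begin{remark}\label{adjoin}
All these quantities can be adjoined to a solvable family of metrics of a fixed type. A root of constant multiplicity of the Weyl quartic is a simple root of one of its derivatives, so $k$ is a known quantity. The forms $d\zeta$ and $d\bz$ are proportional to the connection forms $g(\mathbf m,\nabla k)$, where $\mathbf m$ is either of the two transverse vectors of a null tetrad. Thus $\zeta$, $\bz$ and a further first integral $u$ of $k$ are obtained by steps (a). The functions $r,P,L,\Psi$ and their conjugates are then read off from $\omega$, $\rho$, $\bar\rho$, $g^{-1}(d\zeta,d\bz)$ and the Weyl spinors. Finally, (\ref{tau}) is a step (a).
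\end{remark}

\section{Lorentzian solvable families}\label{s5}

We call a solvable family of Einstein metrics \textsl{Lorentzian} if:
\begin{enumerate}
\item[(i)] $g$ is the complexification of a Lorentzian metric with nonzero Weyl tensor;
\item[(ii)] near $x_0$, all members have the same $\Lambda$ and the same Petrov--Penrose types as $g$;
\item[(iii)] for a multiple principal null direction, each of $\rho$, $\bar\rho$ and $\rho-\bar\rho$ vanishes either identically for all members or nowhere.
\end{enumerate}
For a given $\Lambda$, conditions (ii) and (iii) hold near a generic point of a generic member of any family.

\subsection{Linearization of the twisting equations}

Consider a twisting algebraically special Lorentzian family, enlarged as in Remark \ref{adjoin}. Denote by $\dot X$ the variation of $X$ at fixed $(\tau,\zeta,\bz)$, and by $X^\circ$ its variation at fixed $(w,\zeta,\bz)$. The dot commutes with $\partial$ and $\partial_\tau$. The circle commutes with $\bd$ and $\partial_w$. Put
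\[
\pi:=\dot P/P,\qquad\psi:=\dot w/w_\tau,\qquad\kappa:=Q^\circ/Q .
\]
Then $X^\circ=\dot X-\psi X_\tau$. Varying $Q=P/w_\tau$, $\bd w=0$, $I=Q^{-1}\bd^2Q$, (\ref{abbr}) and (\ref{EF}), we get
\begin{subequations}
\begin{gather}
\kappa=\pi-P^{-1}(P\psi)_\tau,\qquad\dot N=\bd\psi+N_\tau\psi,\qquad I^\circ=Q^{-4}\dd^2\kappa,\label{v1}\\
\dot Z=\pi_\tau+\tfrac\Lambda6\big((\dot N)'+2\pi N'\big),\qquad P^4\dot{\bar F}=(\dot Z)''+2Z'\pi' .\label{v2}
\end{gather}
\end{subequations}
Let $\RR\subset\VV$ be generated by $\pi$ and $\psi$. It contains the variations of all the functions of $(\tau,\zeta,\bz)$ introduced in Section \ref{norm}. It is also generated by $\kappa$ and $\tau^\circ=-\psi$, so it is unchanged when barred and unbarred quantities are exchanged.

\begin{lemma}\label{char}
One has $\II\subset\RR$. Moreover, $\Char\RR$ lies in the union of the conormal spaces of the two congruences of null strings.
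\end{lemma}
\begin{proof}
The variation $h$ differs by a Lie derivative from the variation of (\ref{metric}) at fixed $(\tau,\zeta,\bz,r)$. The latter is linear in derivatives of $\pi$ and $\psi$. Hence $\II\subset\RR$.

Clearly $\partial_r\pi=\partial_r\psi=0$. The linearization of (\ref{Meq}) has order $2$ in $\pi$, and its leading term in $\psi$ is a nonzero multiple of $\partial^2\bd^2\psi$. The linearization of the conjugate of (\ref{f2}) has order $\le4$ in $\psi$, and its leading term in $\pi$ is a nonzero multiple of $\bd^2\partial^2\pi$. This pair has a triangular symbol matrix. Thus $\xi(\partial_r)=0$ and $\xi(\partial)\,\xi(\bd)=0$ on $\Char\RR$.
\end{proof}

\subsection{The obstruction caused by the twist}

Let $\Ss$ be the module (\ref{wave}) with $q=(\zeta,w)$. We write $O(j)$ for an element of $\Ss$ of order $\le j$. Such an element has a symbol $\sigma_j$, which is a homogeneous polynomial of degree $j$ in $(\xi_\zeta,\xi_w)$. The operators $\partial$ and $\partial_\tau$ raise the order by one. They multiply symbols by
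\[
\ell:=\xi_\zeta-L\xi_w\qquad\text{and}\qquad t:=w_\tau\xi_w ,
\]
respectively. In particular, if $\partial X=O(j)$, then $X=O(j-1)$ and $\ell$ divides $\sigma_j(\partial X)$. The operator $\dd$ does not raise the order, and it acts on the coefficients of symbols.

\begin{lemma}\label{zero}
Let $\dd L\ne0$. If a polynomial $A$ is divisible by $\ell^j$ and $\dd^jA=0$, then $A=0$.
\end{lemma}
\begin{proof}
Otherwise $A=\ell^sA_0$, where $s\ge j$ and $\ell\nmid A_0$. Then
\[
\dd^jA\equiv s(s-1)\cdots(s-j+1)\,(\dd\ell)^j\,\ell^{s-j}A_0\pmod{\ell^{s-j+1}} .
\]
This is nonzero, because $\dd\ell=-(\dd L)\xi_w$ is not divisible by $\ell$.
\end{proof}

\begin{lemma}\label{nogo}
For a twisting family, every $\DD$-linear map $\Phi:\RR\to\Ss$ vanishes.
\end{lemma}
\begin{proof}
Suppose that $\Phi\neq0$. We denote elements of $\RR$ and their images by the same letters. Let $n:=\max(\ord\pi,\ord\psi)$. By (\ref{v1}) and (\ref{v2}), $\dot N=O(n)$, while $\kappa$ and $\dot Z$ are $O(n+1)$. Also $L^\circ=O(n+1)$. Put $p:=\sigma_n(\pi)$, $\nu:=\sigma_n(\dot N)$ and
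\begin{equation}\label{chiz}
\chi:=\sigma_{n+1}(\kappa)=-t\,\sigma_n(\psi),\qquad z:=\sigma_{n+1}(\dot Z)=tp+\tfrac\Lambda6P^2\ell\nu .
\end{equation}
It is enough to prove that $\chi=z=0$. Indeed, then $\sigma_n(\psi)=0$, so $\nu=0$ and $p=0$. This contradicts the choice of $n$.

By (\ref{types}), $\dot E=O(n)$ for every type. The variation of $P^{-2}\Sigma\bar D\Sigma$ is $O(n+1)$, because $2i\Sigma=-N'$. Hence (\ref{IEF}) gives $\partial\dot I=O(n+1)$. Therefore $\dot I$ and $I^\circ$ are $O(n)$, and (\ref{v1}) yields
\begin{equation}\label{ddchi}
\dd^2\chi=0 .
\end{equation}
From (\ref{v2}) we also have
\begin{equation}\label{Gvar}
G^\circ=w_\tau^{-1}P^{-4}(\dot Z)''+O(n+1).
\end{equation}

\textsl{Type} [N]. By (\ref{tN}) and (\ref{v2}),
\begin{equation}\label{Nvar}
P^4(w_\tau\psi)_\tau=(\dot Z)''+2Z'\pi' .
\end{equation}
Thus $\dot Z=O(n-1)$. In particular $z=0$, and so $\ell\mid p$ by (\ref{chiz}). The symbol of order $n+1$ of (\ref{Nvar}) now shows that $\ell^2\mid\chi$. By (\ref{ddchi}) and Lemma \ref{zero}, $\chi=0$.

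\textsl{Type} [III]. Here $\bar E=Q^{-2}$, so (\ref{b1}) gives
\begin{equation}\label{IIIvar}
\dd G^\circ=-2\kappa_w+O(n+1).
\end{equation}
At the order $n+3$, (\ref{Gvar}) and (\ref{IIIvar}) give $\dd(\ell^2z/w_\tau)=0$. By Lemma \ref{zero}, $z=0$. Hence $\dot Z=O(n)$ and $\ell\mid p$.

Eq.~(\ref{b2}) with $e=1$ can be written as $Z=(\frac\Lambda3N-\frac12F)'$. Therefore
\[
\dot Z-2\pi Z=\big(\tfrac\Lambda3\dot N-\tfrac12\dot F\big)' ,
\]
and $\ell\mid\sigma_n(\dot Z)$. By (\ref{Gvar}), $A:=\sigma_{n+2}(G^\circ)$ is divisible by $\ell^3$. By (\ref{IIIvar}), $\dd A=-2\xi_w\chi$, so $\dd^3A=0$. Lemma \ref{zero} gives $A=0$, and then $\chi=0$.

\textsl{Type} [II]. The first of Eqs.~(\ref{tII}) gives $P^2\ell\,\sigma_n(\dot e)=-3tp$. Hence $\ell\mid p$ and
\begin{equation}\label{zII}
z=-\tfrac13P^2\ell\,\big(\sigma_n(\dot e)-\tfrac\Lambda2\nu\big).
\end{equation}
The variation of (\ref{b2}) shows that $(\dot F)'=O(n+1)$, with the symbol
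\[
t\big(\sigma_n(\dot e)-\tfrac\Lambda2\nu\big)-2etp+\tfrac\Lambda3eP^2\ell\nu .
\]
This symbol is divisible by $\ell$. So the bracket in (\ref{zII}) is divisible by $\ell$, and $\ell^2\mid z$. By (\ref{Gvar}), $A:=\sigma_{n+3}(G^\circ)=\ell^2z/w_\tau$ is divisible by $\ell^4$.

By (\ref{EF}), $\bar E^\circ=O(n+2)$. Eq.~(\ref{b1}) and the second of Eqs.~(\ref{tII}) give
\[
\dd A=\xi_wQ^2\sigma_{n+2}(\bar E^\circ),\qquad\dd\big(Q^2\sigma_{n+2}(\bar E^\circ)\big)=-3\xi_w\chi .
\]
Thus $\dd^2A=-3\xi_w^2\chi$ and $\dd^4A=0$. Lemma \ref{zero} gives $A=0$. Hence $z=0$ and $\chi=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let a Lorentzian solvable family of Einstein metrics, with any cosmological constant, have functional dimension greater than $1$. Then its functional dimension is $2$. Moreover, it consists of Kundt metrics, or of Robinson--Trautman metrics of the type $[\mathrm{III}]$ or $[\mathrm N]$.

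In particular, a solvable family of twisting algebraically special Lorentzian Einstein metrics contains no essential arbitrary function of two or more variables.
\end{theorem}
\begin{proof}
By Theorem \ref{thmA} the functional dimension is $2$ and one Weyl spinor of $g$ is degenerate. By reality so is the other. If $\rho=0$, the metrics are Kundt metrics. Assume that $\rho\ne0$.

Suppose that the twist is nonzero. By Lemma \ref{char}, $\dim\RR=2$. Lemma \ref{red} gives a nonzero map $\RR\to\Ss(\FF)$, where $\FF$ is one of the two congruences of null strings. By symmetry we may assume that its first integrals are $(\zeta,w)$. This contradicts Lemma \ref{nogo}.

Thus the twist vanishes and we have Robinson--Trautman metrics. Suppose that $\Psi\ne0$. Then we can take $w=\tau=:u$, so that $L=N=0$ and $\Psi=\bar\Psi=1$. As in Lemma \ref{char}, $\II\subset\RR:=\DD\pi$. The linearization of (\ref{f2}) has the form $\pi_u=T\pi$. Here $T$ contains only $\partial_\zeta$ and $\partial_{\bz}$, and its leading term is a nonzero multiple of $\partial_\zeta^2\partial_{\bz}^2$. So $\dim\RR=2$. Lemma \ref{red} gives a nonzero solution $\pi$ of the form (\ref{wave}), with $q=(u,\zeta)$ or $q=(u,\bz)$. But $\partial_u$ raises the number of $u$-derivatives of $f$ in (\ref{wave}), and $T$ does not. This is a contradiction. Hence $\Psi=0$.
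\end{proof}

\begin{remark}
Both alternatives of the theorem occur. The $pp$-waves are Kundt metrics with an essential function $f(u,\zeta)$. The same is true of the Robinson--Trautman metrics of the type [N] \cite{GP}
\[
ds^2=2r^2|d\zeta-f\,du|^2-2\,du\,dr-\big(r(f_\zeta+\bar f_{\bz})-\tfrac\Lambda3r^2\big)du^2 .
\]
The bound for twisting families is also attained, since there are twisting vacuum metrics with arbitrary holomorphic functions of one variable \cite[Ch.~29]{ES}.
\end{remark}

\subsection{General solutions}

We say that a family is \textsl{general at $g$} within a class of metrics if it contains every holomorphic one-parameter deformation of $g$ in this class, to first order and up to a change of coordinates.

\begin{corollary}\label{gen}
No Lorentzian solvable family of twisting type $[\mathrm N]$ vacuum metrics is general within this class. The same holds for twisting type $[\mathrm{II}]$ Einstein metrics with any $\Lambda$.
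\end{corollary}
\begin{proof}
Suppose that the family is general, and enlarge it as in Remark \ref{adjoin}. The adjoined functions have arbitrary initial values. Hence, for every deformation of the solution $(P,w)$, the function $\pi$ comes from a variation of the enlarged family. By Lemmas \ref{red}, \ref{char} and \ref{nogo}, $\dim\RR\le1$.

Choose coordinates $(s_0,s_1,s_2)$, vanishing at $x_0$, in place of $(\tau,\zeta,\bz)$, with $\partial s_0$, $\bd s_0$ and $\partial_\tau s_0$ all nonzero. Fix $j$. The number of derivatives $\partial_{s_1}^a\partial_{s_2}^b\partial_{s_0}^j\dot P$ grows quadratically with the order, so they are linearly dependent over $\KK$. Clear denominators, divide by a power of $s_0$ and put $s_0=0$. We get a nontrivial linear differential equation for the variation of the Cauchy datum $\phi_j:=\partial_{s_0}^jP|_{s_0=0}$. Thus it is enough to show that some $\phi_j$ can be varied arbitrarily.

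For the type [II] the field equations reduce to (\ref{Meq}) and the conjugate of (\ref{f2}). By the proof of Lemma \ref{char}, they form a Cauchy--Kovalevskaya system of order $4$ for $(P,w)$. So $\phi_0$ is arbitrary.

For the type [N] with $\Lambda=0$ we may take $\tau=I$ and $w=\bar I=P_{\zeta\zeta}/P$. The condition $\tau=I$ reads $\bd^2Q=\tau Q$. It is an equation of order $5$ for $P$, with symbol proportional to $\xi(\partial_\tau)\xi(\partial)^2\xi(\bd)^2$ and with Cauchy data $\phi_0,\dots,\phi_4$. It implies $E=\bar E=0$. Therefore (\ref{Meq}) holds everywhere once it holds on $s_0=0$.

Eq.~(\ref{Meq}) has order $6$ in $P$, with symbol proportional to $\xi(\partial)^4\xi(\bd)^2$. After the normal derivatives of order $\ge5$ are eliminated, it contains $\phi_j$ to order $\le6-j$. Its leading part is the remainder of the second symbol on division by the first, and this remainder is nonzero. By the Cauchy--Kovalevskaya theorem the constraint can be solved for one of the $\phi_j$. The other four remain arbitrary.
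\end{proof}

\section{Concluding remarks}

Null strings are necessary for a solvable family with a function of two variables, but they are not sufficient. In the twisting pKE metrics of \cite{Ch2}, one of the two intersecting congruences is nonexpanding. On a Lorentzian slice the two congruences are conjugate, so a nonzero twist makes both of them expanding. Lemma \ref{nogo} then applies. The results are collected in Table \ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}\hline
Class of Einstein metrics & Functional dimension of a solvable family & Source\\\hline\hline
arbitrary & $\le2$ & Thm \ref{thmA}\\\hline
$[\mathrm I]\otimes[\mathrm I]$ & $\le1$ & Thm \ref{thmA}\\\hline
degenerate pKE & $2$ is attained & \cite{Ch2}\\\hline
Kundt & $2$ is attained & \cite{ES}\\\hline
Robinson--Trautman [N] & $2$ is attained & \cite{GP}\\\hline
Robinson--Trautman [II] & $\le1$ & Thm \ref{main}\\\hline
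twisting Lorentzian [II], [III], [N] & $\le1$ & Thm \ref{main}\\\hline
\end{tabular}
\caption{Arbitrary functions in solvable families.}\label{tab}
\end{table}

These results do not exclude new individual twisting solutions, or families with functions of one variable. They also do not exclude representations by infinite series or by integrals over an auxiliary parameter, as in twistor theory.

For algebraically general pKE metrics with $\Lambda\neq0$ one question is left open. By Theorem \ref{thmA} and the Goldberg--Sachs theorem, an essential function of two variables would have to be constant along one of the two para-K\"ahler foliations. We do not know whether this can happen.

\end{document}
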